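\documentclass[pra,twocolumn,amsmath]{revtex4}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\la{\langle}
\def\ra{\rangle}
\def\I{\mathbb{I}}
\def\N{\mathcal{N}}
\def\cE{\mathcal{E}}

\begin{document}
\title{Remote Creation of Quantum Coherence from Mixed States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the relation between remote creation of coherence (RCC) and entanglement for arbitrary mixed states. Let $R$ be the largest average $l_1$ norm coherence that a measurement on B and one-way communication can create on a $d$-dimensional system A. We prove that every state of negativity $\N$ satisfies $R\geq\max\{\N/\sqrt d,\,\N^2/d\}$. This bound is optimal up to an absolute constant for all $d$ and $\N$, and it is asymptotically exact when $\sqrt d\ll\N\ll d$. In the other direction, the maximum $R=d-1$ occurs at every negativity. We also show that the robustness of entanglement is at most $dR/2$, where the constant is asymptotically optimal. When A is a qubit, the known factorization law for pure states extends, for the optimal measurement, to an inequality between $R$ and the concurrence.
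\end{abstract}

\maketitle

\section{Introduction}

Superposition with respect to a preferred basis underlies interference, and it is a resource in metrology, thermodynamics and cryptography. The resource theory of coherence makes this quantitative \cite{bcp,review}. One of its basic questions is how correlations between two systems can be turned into coherence of one of them.

Ma, Zhao, Fei and Long \cite{ma} studied this question under the name of remote creation of coherence (RCC). Here a system B is measured and the outcome is sent to an initially incoherent system A. They showed that RCC is possible exactly when the shared state is not incoherent-quantum. For pure states they bounded the average RCC from above in terms of the concurrence, and for two qubits they obtained a factorization law.

Several related results are known. Chitambar \emph{et al.} \cite{chitambar} treated the many-copy version of the task. Hu and Fan \cite{hufan} bounded steering-induced coherence from above by measurement-induced disturbance, and evaluated its $l_1$ version for two qubits. Bu \emph{et al.} \cite{bu} introduced an $l_1$ measure of incoherent-quantum coherence. The $l_1$ coherence of assistance of Zhao \emph{et al.} \cite{zhao} is the optimal RCC of a pure state. For mixed states in general dimension, the best published lower bound that we know of comes from data hiding \cite{clp,lishi,li}. As explained in Sec.~III, it guarantees an RCC of about $\N/d$, where $\N$ is the negativity and $d$ is the dimension of A. This guarantee stays below 1, whereas the RCC can be as large as $d-1$.

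A simple example shows what is new for mixed states. Let A hold a random label $k$ and half of a Bell pair $(|00\ra\pm|11\ra)/\sqrt2$. Let B hold the other half and a maximally mixed register, on which the sign is the value of an observable $\gamma_k$. Suppose that the $\gamma_k$ anticommute. The state contains a full ebit, since A could announce $k$. In RCC, however, B acts first and cannot measure all the $\gamma_k$ at once.

In this paper we find how much coherence survives this kind of locking. We first make the criterion of Ref.~\cite{ma} quantitative. We then prove our main result, a lower bound on RCC in terms of negativity, and construct states that match it. Finally we treat the robustness of entanglement and the concurrence.

Throughout, $d\geq2$ and B has any finite dimension. In the reference basis of A we write
\[
\rho=\sum_{i,j=1}^d|i\ra\la j|\otimes\rho_{ij},\qquad
h=\sum_{i\neq j}|i\ra\la j|\otimes\rho_{ij}.
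\]
Thus $\rho$ is incoherent-quantum if and only if $h=0$. Coherence is measured by the $l_1$ norm, the sum of the moduli of the off-diagonal entries \cite{bcp}. Kraus operators $F_k$ on B enter only through the POVM $M_k=F_k^\dagger F_k$, so the optimal average RCC is
\begin{equation}\label{R}
R(\rho)=\sup_{\{M_k\}}\sum_k\sum_{i\neq j}|\tr(M_k\rho_{ij})|.
\end{equation}
We normalize the negativity \cite{vw} as $\N(\rho)=\|\rho^{T_A}\|_1-1$, where $\|\cdot\|_p$ is the Schatten norm. Both $R$ and $\N$ lie in $[0,d-1]$. Our lower bounds hold for every state. In all our examples $\rho^A$ is diagonal, as in Ref.~\cite{ma}.

\section{Conditions for creating a given amount of RCC}

Let $\cE$ be the set of Hermitian $d\times d$ matrices $\epsilon$ with zero diagonal and $|\epsilon_{ij}|\leq1$. To each we associate the Hermitian operator
\[
X_\epsilon=\sum_{i\neq j}\epsilon_{ij}\rho_{ij}
\]
on B. We call an operator $Z>0$ on B \emph{feasible} if $Z\geq X_\epsilon$ for all $\epsilon\in\cE$.

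\begin{lemma}\label{dual}
$R(\rho)=\inf\{\tr Z: Z\text{ is feasible}\}$.
\end{lemma}

\begin{proof}
For $M\geq0$ and feasible $Z$,
\[
\sum_{i\neq j}|\tr(M\rho_{ij})|=\max_{\epsilon\in\cE}\tr(MX_\epsilon)\leq\tr(MZ).
\]
Summing over a POVM gives $R\leq\tr Z$.

Conversely, given $\delta>0$, choose a finite set $\mathcal F\subset\cE$ such that every $X_\epsilon$ is within $\delta$ in operator norm of some $X_{\epsilon'}$ with $\epsilon'\in\mathcal F$. Semidefinite duality, as in state discrimination \cite{ykl}, gives an operator $Z_0$ with $Z_0\geq X_\epsilon$ for all $\epsilon\in\mathcal F$ and
\[
\tr Z_0=\max_{\{M_\epsilon\}}\sum_{\epsilon\in\mathcal F}\tr(M_\epsilon X_\epsilon)\leq R.
\]
Then $Z_0+2\delta\I$ is feasible, and we let $\delta\to0$.
\end{proof}

A feasible $Z$ constrains the state in two ways. Below, an operator is called separable if it is a sum of tensor products of positive operators.

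\begin{lemma}\label{two}
If $Z$ is feasible, then

(a) $\sum_{i\neq j}\rho_{ij}Z^{-1}\rho_{ji}\leq Z$;

(b) the operators $\I\otimes Z\pm h$ are separable, and in particular positive.
\end{lemma}

\begin{proof}
Since $\cE=-\cE$, the operator $Z^{-1/2}X_\epsilon Z^{-1/2}$ is a Hermitian contraction. Hence $X_\epsilon Z^{-1}X_\epsilon\leq Z$. Let the entries $\epsilon_{ij}$ with $i<j$ be independent uniform phases. Then $\mathbb E[\epsilon_{ij}\epsilon_{kl}]=\delta_{il}\delta_{jk}$ for $i\neq j$, and averaging gives (a).

For (b), let $z_1,\dots,z_d$ be independent uniform phases. Put $|z\ra=\sum_iz_i|i\ra$, and $\epsilon_{ij}=\bar z_iz_j$ for $i\neq j$. For such $i,j$ we have $\mathbb E[z_k\bar z_l\bar z_iz_j]=\delta_{ki}\delta_{lj}$. Therefore
\[
\I\otimes Z\pm h=\mathbb E\big[|z\ra\la z|\otimes(Z\pm X_\epsilon)\big],
\]
and both factors on the right are positive.
\end{proof}

Part (a) is a relative of the noncommutative Khintchine inequality \cite{lpp,hm}, which is also used for data hiding in Refs.~\cite{lishi,li}. The version in Ref.~\cite{hm} would give the $\sqrt d$ bounds below with an extra factor $\sqrt2$.

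\begin{theorem}\label{th1}
Every bipartite state satisfies
\begin{equation}\label{stable}
\frac{\|h\|_1}{\sqrt d}\leq R(\rho)\leq(d-1)\|h\|_1 .
\end{equation}
The denominator $\sqrt d$ cannot be replaced by a number smaller than $\sqrt{\lfloor d/2\rfloor}$.
\end{theorem}

\begin{proof}
For feasible $Z$, the Cauchy--Schwarz inequality and Lemma \ref{two}(a) give
\begin{equation}\label{cs}
\begin{aligned}
\|h\|_1^2&\leq\|\I\otimes Z^{1/2}\|_2^2\,\|(\I\otimes Z^{-1/2})h\|_2^2\\
&=d\tr Z\sum_{i\neq j}\tr(\rho_{ij}Z^{-1}\rho_{ji})\leq d(\tr Z)^2 .
\end{aligned}
\end{equation}
Lemma \ref{dual} now gives the lower bound. For the upper bound, the sum in (\ref{R}) equals $\tr[h\sum_k\epsilon_k^T\otimes M_k]$ for suitable $\epsilon_k\in\cE$, and $\|\epsilon_k\|_\infty\leq d-1$.

Finally let $m=\lfloor d/2\rfloor$, and let $\gamma_1,\dots,\gamma_m$ be traceless anticommuting Hermitian unitaries on $\mathbb C^n$. The state
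\[
\rho=\frac1{dn}\Big[\I+\sum_{k=1}^m\big(|2k-1\ra\la2k|+|2k\ra\la2k-1|\big)\otimes\gamma_k\Big]
\]
has $\|h\|_1=2m/d$. Each $X_\epsilon$ is a real combination of the $\gamma_k$ with coefficients of modulus at most $2/(dn)$. Hence $\|X_\epsilon\|_\infty\leq2\sqrt m/(dn)$ and $R\leq2\sqrt m/d$.
\end{proof}

Theorem 1 of Ref.~\cite{ma} is the case $R=0$ of (\ref{stable}). The lower bound adds that a state with small RCC is close to the incoherent-quantum state $\rho-h$, however large B is.

\section{Lower bound for RCC and its relation with entanglement}

A pure state with $\rho^A=\sum_i\omega_i|i\ra\la i|$ has
\begin{equation}\label{pure}
R=\sum_{i\neq j}\sqrt{\omega_i\omega_j}=\N.
\end{equation}
Indeed, the upper bound on $R$ is Theorem 1 of Ref.~\cite{zhao}, and B attains it by measuring the Fourier transform of its Schmidt basis.

For mixed states, entanglement gives no upper bound. Take a maximally entangled state of Schmidt rank $d$ and dephase B in that Fourier basis with probability $p$. Then $\rho^A=\I/d$ and $R=d-1$ for all $p$, while $\N$ takes every value in $[0,d-1]$. What remains to be found is the lower bound.

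\begin{theorem}\label{th2}
Every bipartite state satisfies
\begin{equation}\label{main}
R(\rho)\geq\max\left\{\frac{\N(\rho)}{\sqrt d},\ \frac{\N(\rho)^2}{d}\right\}.
\end{equation}
\end{theorem}

\begin{proof}
The state $\rho-h$ is invariant under $T_A$, so $\N\leq\|h^{T_A}\|_1$. The operator $h^{T_A}$ has the same blocks as $h$, in permuted positions. Thus (\ref{cs}) holds for it too, and $\N\leq\sqrt d\,R$.

For the second bound let $Z$ be feasible and write $\mathbf Z=\I\otimes Z$. We use H\"older's inequality in the weighted form familiar from privacy amplification \cite{renner}:
\[
\begin{aligned}
\|h^{T_A}\|_1^2&\leq\|\mathbf Z^{1/4}\|_4^4\,\|\mathbf Z^{-1/4}h^{T_A}\mathbf Z^{-1/4}\|_2^2\\
&=d\tr Z\sum_{i\neq j}\|Z^{-1/4}\rho_{ij}Z^{-1/4}\|_2^2\\
&=d\tr Z\;\tr\big(h\,\mathbf Z^{-1/2}h\mathbf Z^{-1/2}\big).
\end{aligned}
\]
The operator $\mathbf Z^{-1/2}h\mathbf Z^{-1/2}$ has zero diagonal blocks, so the first $h$ in the last trace can be replaced by $\rho$. This operator is at most $\I$ by Lemma \ref{two}(b), so the trace is at most $\tr\rho=1$. Hence $\N^2\leq d\tr Z$, and Lemma \ref{dual} gives $\N^2\leq dR$.
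\end{proof}

To see how sharp (\ref{main}) is, define for $0\leq\nu\leq d-1$
\[
r_d(\nu)=\inf\{R(\rho):\ \rho^A\text{ is diagonal},\ \N(\rho)=\nu\}.
\]
Both $R$ and $\N$ are affine under mixtures in which B holds a classical flag. Hence $r_d$ is convex. Since $r_d\geq0=r_d(0)$, it is also nondecreasing, and it is continuous on $[0,d-1)$. The same mixtures show that the values of $R$ at negativity $\nu$ fill an interval with endpoints $r_d(\nu)$ and $d-1$. So $r_d$ describes the whole relation between the two quantities.

\begin{theorem}\label{th3}
Put $y=\nu/\sqrt d$.

(a) For all $d$ and $\nu$,
\[
\max\{y,y^2\}\leq r_d(\nu)\leq32\max\{y,y^2\}.
\]

(b) If $y\leq1/2$, then $y\leq r_d(\nu)\leq2y$.

(c) Along any sequence with $y\to\infty$, we have $\limsup r_d(\nu)/y^2<1.031$. If also $\nu/d\to0$, then
\begin{equation}\label{exact}
r_d(\nu)=(1+o(1))\,\frac{\nu^2}{d}.
\end{equation}
\end{theorem}

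The proof uses maximally correlated states with an extra register on B, similar to those used to lock entanglement \cite{lock}. We design them over an infinite group, where norms are easy to bound. We then pass to finite quotients by the moment method, as in Ref.~\cite{luck}.

A group $\Gamma$ is residually finite if every element other than the identity $e$ remains nontrivial in some finite quotient. Free groups, free products of finitely many finite groups, and finite direct products of these have this property \cite{gruenberg}. We let $\Gamma$ act on $\ell^2(\Gamma)$ by left multiplication.

\begin{lemma}\label{transfer}
Let $\Gamma$ be countable and residually finite. Let $G=\sum_{ij}|i\ra\la j|\otimes G_{ij}\geq0$, where $G_{ii}=\I$ and each $G_{ij}$ is a finite sum $\sum_gm_g\otimes g$ with $t\times t$ matrices $m_g$. Suppose that $G_{ij}^\dagger G_{ij}=\alpha^2\I$, with $0\leq\alpha<1$, for at least $K$ ordered pairs $i\neq j$. Suppose also that
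\[
G_\epsilon:=\sum_{i\neq j}\epsilon_{ij}|i\ra\la j|\otimes G_{ij}\leq\lambda\I\qquad(\epsilon\in\cE).
\]
Then $r_d(\alpha K/d)\leq\lambda$.
\end{lemma}

\begin{proof}
Choose finite quotients $\Gamma_k$ such that each $g\neq e$ is nontrivial in $\Gamma_k$ for all large $k$, and put $n=t|\Gamma_k|$. A hat indicates that group elements act on $\ell^2(\Gamma_k)$. This substitution preserves algebraic identities, and the norms of the $\hat G_{ij}$ are bounded uniformly in $k$.

Let $H$ be $G$ or a fixed $G_\epsilon$, and let $f$ be a polynomial. For large $k$,
\[
\frac{\tr f(\hat H)}{dn}=\frac1{dt}\sum_v\la v,e|f(H)|v,e\ra ,
\]
where $v$ runs over an orthonormal basis of $\mathbb C^d\otimes\mathbb C^t$. By the Weierstrass theorem, the left side converges to the right side for every continuous $f$. Denoting positive and negative parts by subscripts $\pm$, we get
\begin{equation}\label{tails}
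\tr\hat G_-=o(n),\qquad\tr(\hat G_\epsilon-\lambda\I)_+=o(n).
\end{equation}

Let B have the space $\mathbb C^d\otimes\mathbb C^n$, and let $J=\sum_i|ii\ra\la i|\otimes\I$. Put
\[
\tilde\rho=\frac{J\hat GJ^\dagger}{dn},\qquad\rho=\frac{J\hat G_+J^\dagger}{\tr\hat G_+}.
\]
Then $\rho$ is a state with diagonal $\rho^A$, and $\|\rho-\tilde\rho\|_1\to0$ by (\ref{tails}). The formulas for $R$ and $\N$ make sense for the Hermitian operator $\tilde\rho$. Comparing block by block, their values at $\rho$ and $\tilde\rho$ differ by at most $d^2\|\rho-\tilde\rho\|_1$. So it suffices to estimate them at $\tilde\rho$.

The operator $\tilde\rho^{T_A}$ is a direct sum over the sectors $|ii\ra$ and $\{|ij\ra,|ji\ra\}$. This gives
\[
\N(\tilde\rho)=\frac1{dn}\sum_{i\neq j}\|\hat G_{ij}\|_1\geq\frac{\alpha K}d .
\]
Next, $X_\epsilon=\hat G_\epsilon/(dn)$. Given $\delta>0$, take a finite set $\mathcal F\subset\cE$, independent of $k$, such that every $\hat G_\epsilon$ is within $\delta$ of some $\hat G_{\epsilon'}$ with $\epsilon'\in\mathcal F$. Then
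\[
Z=\frac1{dn}\Big[(\lambda+\delta)\I+\sum_{\epsilon\in\mathcal F}(\hat G_\epsilon-\lambda\I)_+\Big]
\]
is feasible, and (\ref{tails}) gives $R(\tilde\rho)\leq\tr Z=\lambda+\delta+o(1)$. Let $k\to\infty$ and then $\delta\to0$. The claim follows because $r_d$ is nondecreasing, and continuous at $\alpha K/d<d-1$.
\end{proof}

Our first choice of $G$ matches the linear branch of (\ref{main}).

\begin{lemma}\label{low}
If $\nu\leq\sqrt d/2$, then $r_d(\nu)\leq2\nu/\sqrt d$.
\end{lemma}

\begin{proof}
For $d=2$ this follows from (\ref{pure}). For $d\geq3$ let $\Gamma$ be the free group on generators $u_{ij}$, $i<j$, and put $u_{ji}=u_{ij}^{-1}$. Take $G_{ii}=\I$ and $G_{ij}=\alpha u_{ij}$, with $\alpha=\nu/(d-1)$.

Consider the $(d-1)$-regular graph on $\{1,\dots,d\}\times\Gamma$ that joins $(j,w)$ to $(i,u_{ij}w)$. A non-backtracking walk multiplies $w$ by a nonempty reduced word, so the graph has no cycles. Its adjacency operator therefore has norm $2\sqrt{d-2}$ \cite{kesten}. The entries of $G_\epsilon$ are supported on the edges and have modulus at most $\alpha$. Hence
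\[
\|G_\epsilon\|_\infty\leq\frac{2\nu\sqrt{d-2}}{d-1}\leq\frac{2\nu}{\sqrt d}\leq1 .
\]
Taking all $\epsilon_{ij}=1$ for $i\neq j$ shows that $G\geq0$. Now apply Lemma \ref{transfer} with $K=d(d-1)$.
\end{proof}

The quadratic branch requires $\alpha\gg1/\sqrt d$, for which this $G$ is no longer positive. We use instead a Gram operator that combines mutually unbiased measurements with free products.

\begin{lemma}\label{high}
For all integers $q\geq1$ and $2\leq L\leq d$,
\begin{equation}\label{nodes}
r_d\left(\frac{d-\lceil d/L\rceil}{\sqrt q}\right)\leq\left(\sqrt L+\sqrt{d/q}\right)^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $q=1$ use $r_d\leq d-1$. Let $q\geq2$. Split $\{1,\dots,d\}$ into $L$ classes of size at most $\lceil d/L\rceil$, and let $c(i)$ be the class of $i$. For each class, form the free product of cyclic groups $\la a_i\ra$ of order $q$, with $i$ running over the class. Let $\Gamma$ be the direct product of these $L$ groups. With $\zeta$ a primitive $q$th root of unity, the spectral projections of $a_i$ are
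\[
Q_i^s=\frac1q\sum_{k=0}^{q-1}\zeta^{-sk}a_i^k,\qquad s\in\mathbb Z_q .
\]

Let $\Omega$ and $S$ be the clock and shift matrices on $\mathbb C^q$, and put
\[
b_c=\Omega^{\otimes(c-1)}\otimes S\otimes\I^{\otimes(L-c)},\qquad 1\leq c\leq L.
\]
Then $b_c^q=\I$, and for $c'\neq c$ the unitary $b_{c'}$ cyclically permutes the $q$ eigenspaces of $b_c$. Put $t=q^{L-1}$, and let $T_c^s$ be an isometry from $\mathbb C^t$ onto the $\zeta^s$ eigenspace of $b_c$. Then $T_c^{s\dagger}b_{c'}^kT_c^s=0$ for $0<k<q$. Expanding the projection $T_{c'}^{s'}T_{c'}^{s'\dagger}$ in powers of $b_{c'}$ shows that $\sqrt q\,T_c^{s\dagger}T_{c'}^{s'}$ is unitary for $c\neq c'$.

Define
\[
V_i=\sum_sT_{c(i)}^s\otimes Q_i^s,\qquad G_{ij}=V_i^\dagger V_j .
\]
The $V_i$ are isometries, so $G\geq0$ and $G_{ii}=\I$. If $c(i)\neq c(j)$, then $a_i$ and $a_j$ commute, and the products $Q_i^sQ_j^{s'}$ are mutually orthogonal projections with sum $\I$. Hence $\sqrt q\,G_{ij}$ is unitary. We may therefore take $\alpha=1/\sqrt q$ and $K=d(d-\lceil d/L\rceil)$ in Lemma \ref{transfer}.

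To bound $G_\epsilon$ we sort words by their first letter, as in Haagerup's inequality \cite{haagerup}. Let $P_i$ project onto the group elements whose component in class $c(i)$, written as a reduced word, begins with a nontrivial power of $a_i$. The $P_i$ commute, and those in one class are orthogonal. Thus $\sum_iP_i\leq L\I$.

Each orbit of $\la a_i\ra$ has $q$ elements, of which exactly one lies outside the range of $P_i$. On this orbit $Q_i^s$ projects onto a Fourier vector. Therefore $Q_i^s(\I-P_i)Q_i^s=Q_i^s/q$, and
\begin{equation}\label{leak}
V_i^\dagger(\I-P_i)V_i=\I/q .
\end{equation}

Take a unit vector $\xi=\sum_i|i\ra\otimes\xi_i$. Put $v_i=V_i\xi_i$, $v_i'=P_iv_i$ and $v_i''=v_i-v_i'$. Then $\sum_i\|v_i\|^2=1$, and (\ref{leak}) gives $\sum_i\|v_i''\|\leq\sqrt{d/q}$. By the Cauchy--Schwarz inequality,
\[
\begin{aligned}
\sum_{ij}|\la v_i''|v_j''\ra|&\leq d/q,\\
\sum_{ij}|\la v_i'|v_j''\ra|&\leq\sum_{ij}\|v_i\|\,\|P_iv_j''\|\\
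&\leq\sqrt L\sum_j\|v_j''\|\leq\sqrt{Ld/q},\\
\sum_{ij}|\la v_i'|v_j'\ra|&=\sum_{ij}|\la P_jv_i|P_iv_j\ra|\leq\sum_{ij}\|P_jv_i\|^2\leq L .
\end{aligned}
\]
Adding these, with the mixed term counted twice, we obtain
\[
\la\xi|G_\epsilon|\xi\ra\leq\sum_{ij}|\la v_i|v_j\ra|\leq\left(\sqrt L+\sqrt{d/q}\right)^2 .
\]
Lemma \ref{transfer} now gives (\ref{nodes}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
All the lower bounds are Theorem \ref{th2}, and the upper bound in (b) is Lemma \ref{low}.

For (a) we may thus assume $y\geq1/2$. If $\nu>d/3$, then $r_d(\nu)<d<9y^2$. Otherwise take $L=2$ and $q=\lfloor d^2/(9\nu^2)\rfloor\geq1$. Since $\lfloor d/2\rfloor\geq d/3$, the argument of $r_d$ in (\ref{nodes}) is at least $\nu$. Also $d/q\leq18y^2$. Hence
\[
r_d(\nu)\leq2(1+3y)^2\leq32\max\{y,y^2\}.
\]

For (c), note that $d\geq y^2\to\infty$. By passing to subsequences we may assume $\nu/d\to\beta\in[0,1]$.

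If $\beta=0$, fix $L$ and take $q=\lfloor(d-\lceil d/L\rceil)^2/\nu^2\rfloor$. Then $q\to\infty$ and $d/q\sim y^2/(1-1/L)^2$. So (\ref{nodes}) gives
\[
\limsup r_d(\nu)/y^2\leq(1-1/L)^{-2},
\]
and letting $L\to\infty$ proves (\ref{exact}). If $\beta=1$, then $r_d\leq d\sim y^2$.

If $0<\beta<1$, let $g$ be the piecewise linear function through the points $(q^{-1/2},q^{-1})$, $q\geq1$. Fix $L$ with $\beta<1-1/L$. Convexity and (\ref{nodes}) give
\[
\limsup r_d(\nu)/d\leq g\big(\beta/(1-1/L)\big).
\]
Letting $L\to\infty$, we find $\limsup r_d(\nu)/y^2\leq g(\beta)/\beta^2$. Between adjacent nodes $a<b$ we have $g(\beta)=(a+b)\beta-ab$ and $b/a\leq\sqrt2$. Thus
\[
\frac{g(\beta)}{\beta^2}\leq\frac{(a+b)^2}{4ab}\leq\frac{(1+\sqrt2)^2}{4\sqrt2}<1.031 .\qedhere
\]
\end{proof}

Theorem \ref{th3} identifies $\N\sim\sqrt d$ as a threshold. Below it, there are states whose negativity diverges while their RCC tends to zero. Above it, the RCC of every state diverges.

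{\it Remark.} Li \cite{li} proved that every Hermitian $H$ satisfies $\|H\|_1\leq(d+O(\sqrt d))\|H\|_{\rm LO}$. Here $\|H\|_{\rm LO}$ is the supremum of $\sum_{kl}|\tr[(M_l'\otimes M_k)H]|$ over local POVMs. The trace norm of a matrix is at most the sum of the moduli of its entries, so $\|h^{T_A}\|_{\rm LO}\leq R$. This gives the bound $R\geq\N/(d+O(\sqrt d))$ mentioned in the Introduction. Theorem \ref{th2} improves it by a factor of at least $\max\{\sqrt d,\N\}$.

\section{Relations with other entanglement measures}

The robustness of entanglement $E_{\rm rob}(\rho)$ is the least trace of a separable operator $\sigma$ such that $\rho+\sigma$ is separable \cite{vt}. It equals $\N$ on pure states, but on mixed states it obeys a different law.

\begin{theorem}\label{th4}
Every bipartite state satisfies
\begin{equation}\label{rob}
E_{\rm rob}(\rho)\leq\frac d2\,R(\rho).
\end{equation}
There are states with $\rho^A=\I/d$ for which $E_{\rm rob}/R\geq d/2-O(\sqrt d)$.
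\end{theorem}

\begin{proof}
For feasible $Z$ put $\sigma=(\I\otimes Z-h)/2$. By Lemma \ref{two}(b), both $\sigma$ and
\[
\rho+\sigma=(\rho-h)+(\I\otimes Z+h)/2
\]
are separable. Since $\tr\sigma=(d/2)\tr Z$, Lemma \ref{dual} gives (\ref{rob}).

For the example let $a=\lfloor d/2\rfloor$ and $b=d-a$. Let B consist of $ab$ fermionic modes with annihilation operators $f_{ij}$, $i\leq a<j$, so that its dimension is $n=2^{ab}$. Put $Y=\sum_{i\leq a<j}|i\ra\la j|\otimes f_{ij}$ and $W=Y+Y^\dagger$. On $\mathbb C^a\otimes\mathbb C^n$,
\[
YY^\dagger=b\I-\sum_{i,k\leq a}|i\ra\la k|\otimes\sum_jf_{kj}^\dagger f_{ij}.
\]
Embed the $m$-particle space in $(\mathbb C^a\otimes\mathbb C^b)^{\otimes m}$. The subtracted term is then the sum of the swaps of the first factor $\mathbb C^a$ with the $m$ others. This is a Jucys--Murphy element. By Schur--Weyl duality and Ref.~\cite{ov}, its eigenvalues are contents (column minus row) of boxes in Young diagrams with at most $a$ rows. They are therefore at least $1-a$. Hence $\|W\|_\infty^2\leq d-1$, and
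\[
\rho=\frac1{dn}\Big(\I+\frac W{\sqrt{d-1}}\Big)
\]
is a state with $\rho^A=\I/d$.

For scalars $w_{ij}$, the anticommutation relations give
\[
\Big(\sum w_{ij}f_{ij}+{\rm h.c.}\Big)^2=\sum|w_{ij}|^2\,\I .
\]
Applied to $X_\epsilon$, this yields
\[
R\leq\frac{\sqrt{ab}}{d\sqrt{d-1}}\leq\frac1{2\sqrt{d-1}} .
\]
Applied with $w_{ij}=\bar\phi_i\phi_j$ for a unit vector $\phi$ of A, it yields $|\tr(W\sigma)|\leq\frac12\tr\sigma$ for all separable $\sigma$. Consequently
\[
\frac12+E_{\rm rob}\geq\tr(W\rho)=\frac{ab}{d\sqrt{d-1}},
\]
where we used $\tr W^2=abn$. Thus $E_{\rm rob}/R\geq2ab/d-\sqrt{d-1}$.
\end{proof}

We finish with the case in which A is a qubit. The concurrence $E$ is then the convex roof of $2\sqrt{\det\rho^A}$. For the optimal measurement, the factorization law of Ref.~\cite{ma} reads $R=E$. It extends to mixed states as follows. For two qubits, the equality in (\ref{qubit}) is essentially due to Hu and Fan \cite{hufan}.

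\begin{theorem}\label{th5}
If $d=2$, then
\begin{equation}\label{qubit}
R(\rho)=2\|\rho_{12}\|_1\geq E(\rho),
\end{equation}
with equality for pure states with diagonal $\rho^A$.
\end{theorem}

\begin{proof}
For unit vectors $u,w$ and any POVM, $\sum_k|\la w|M_k|u\ra|\leq1$. The singular value decomposition of $\rho_{12}$ then gives $R\leq2\|\rho_{12}\|_1$. This value is attained by measuring the eigenbasis of a unitary $U$ with $\tr(U\rho_{12})=\|\rho_{12}\|_1$.

Let $|1\ra|\psi_1\ra+|2\ra|\psi_2\ra$ purify $\rho$, where the $\psi_i$ are unnormalized vectors of B and a further system B$'$. Put $\sigma_i=\tr_B|\psi_i\ra\la\psi_i|$. Uhlmann's theorem \cite{uhlmann} gives
\[
\|\rho_{12}\|_1=\max_U|\la\psi_2|U\otimes\I|\psi_1\ra|=\|\sqrt{\sigma_1}\sqrt{\sigma_2}\|_1 .
\]
By the Fuchs--Caves theorem \cite{fc}, the last quantity equals $\sum_k\sqrt{p_{1k}p_{2k}}$, with $p_{ik}=\tr(\Pi_k\sigma_i)$, for some rank-one POVM $\{\Pi_k\}$ on B$'$. This POVM decomposes $\rho$ into unnormalized pure states. The marginal on A of the $k$th state has diagonal $(p_{1k},p_{2k})$, so its determinant is at most $p_{1k}p_{2k}$. Hence $E(\rho)\leq2\|\rho_{12}\|_1$. The statement on equality follows from (\ref{pure}).
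\end{proof}

\section{Conclusions}

We have extended the relation between RCC and entanglement from pure states to all states in all dimensions. At negativity $\N$, the optimal average RCC can be as large as $d-1$ and is never smaller than $\max\{\N/\sqrt d,\N^2/d\}$. This lower bound has the correct order over the whole range, and the correct leading constant for $\sqrt d\ll\N\ll d$. We have also obtained a bound in terms of the robustness of entanglement with an asymptotically optimal constant, and a quantitative criterion for RCC with the optimal power of $d$.

Three questions remain open. For $\N\leq\sqrt d/2$ we have located the best constant only within a factor of two. Our extremal states use a large system B, and stronger bounds may hold when its dimension is restricted. Finally, we have not determined the corresponding law for the concurrence when $d>2$.

\end{document}
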